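# Convergent saddle-point integral near singularities for the large deviation function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-time corrections to the large deviation function (LDF) of heat or work come from a saddle-point integral whose integrand is often singular close to the saddle point. The known formulas for this integral are asymptotic in time and depend on which singularity is nearby. We show that the integral can be evaluated by a convergent scheme whenever the generating function is a product of real power-law singularities with exponents at least $\alpha\ge1/2$. This includes every quadratic functional of a zero-mean linear Langevin process. From $2m+1$ derivatives of the logarithm of the generating function at the saddle point, we obtain the probability density with relative error at most $Cm^2q^m$, where $q=\alpha^\alpha/(1+\alpha)^{1+\alpha}$ and $C$ depends only on $\alpha$. The bound holds at every time and arbitrarily far into the tails. We prove that no method using the same derivatives has a smaller base $q$ on this class. For the dissipated and injected heats of an equilibrating Brownian particle, the same formula gives the finite-time LDF with error $O(\tau^{-m})$, uniformly across its transitions and across the thresholds of the initial temperature.

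## 1. Introduction

The heat or work accumulated by a small system fluctuates strongly, and fluctuation theorems are statements about its rare values. Let $Q$ be such a quantity, accumulated over a time $\tau$, and let $P(Q)$ be its probability density function (PDF). The LDF of the rate $\varepsilon=Q/\tau$ is

$$h(\varepsilon)=\lim_{\tau\to\infty}\tau^{-1}\ln P(\tau\varepsilon).\tag{1}$$

Data are taken at finite $\tau$, so corrections to (1) are needed for any comparison. A recent experiment with a levitated particle shows that singular prefactors strongly affect the approach to the limit [1].

What can usually be calculated is the generating function $G(\lambda)=\langle e^{-\lambda Q}\rangle$. For large $\tau$, its inversion takes the form

$$P(Q)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}d\lambda\,G(\lambda)e^{\lambda Q}\simeq\int d\lambda\,\phi(\lambda)\,e^{\tau H(\lambda;\varepsilon)}.\tag{2}$$

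The prefactor $\phi$ often has a power-law singularity, and the Gaussian approximation fails when the saddle point reaches it [2–4]. Lee, Kwon and Park [5] absorbed the singularity into the saddle-point equation and evaluated the resulting non-Gaussian integral. They found the leading correction, that is, $\ln P$ up to $o(1)$, with closed forms in three scaling regimes. They applied it to an equilibrating Brownian particle, and the method was later used for a dragged particle [6].

Higher orders are also known. Bleistein's expansion is uniform when a saddle point meets one isolated algebraic singularity [7]. For Gaussian quadratic forms and the Ornstein–Uhlenbeck process, Bercu and coworkers proved sharp large deviation expansions, regime by regime, at a fixed value of the observable [8–10]. All these results are asymptotic in $\tau$. They do not give arbitrary accuracy at a given $\tau$. Nor do they cover uniformly the far tail, or a threshold of the initial temperature, where infinitely many singularities approach the saddle point together.

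In statistics, the saddle point of the exact generating function goes back to Daniels [11]. It has been applied to quadratic forms [12] and combined with non-Gaussian reference distributions [13]. A recent survey [14] finds that the standard formula for quadratic forms retains an error of several percent, however many eigenvalues are kept.

In this study, we replace all the singularities, as seen from the saddle point, by $m$ effective ones chosen by Gauss quadrature. The idea of such a replacement is not new. Furman, Hackmann, Kuznetsov and Miles used the equivalent Padé approximation to represent a given positive generalized gamma convolution by finitely many gamma variables [15, 16]. Clark used Gauss quadrature in the same way for Bessel exit times [17].

Our contribution is the error theory of this replacement when it is made at the saddle point. The *relative* error of the PDF decays geometrically in $m$, independently of the number, positions and signs of the singularities, and we determine the optimal base. We are not aware of an earlier bound of this kind. For the two heats of [5], the scheme is accurate to any prescribed order in $1/\tau$.

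Section 2 describes the method and states its error bounds. Section 3 recalls the equilibration process, and section 4 locates the singularities of its generating functions. The finite-time corrections are derived in section 5, and section 6 is a summary. The general bounds are proved in Appendix A.

## 2. Saddle-point integral with many singularities

### 2.1. Exact form of the integral

Fix $\alpha\ge1/2$. We say that a non-degenerate generating function belongs to the class $\mathcal G_\alpha$ if

$$\ln G(\lambda)=-c_1\lambda+\frac{c_2}{2}\lambda^2-\sum_j\alpha_j\left[\ln\left(1-\frac{\lambda}{\lambda_j}\right)+\frac{\lambda}{\lambda_j}\right].\tag{3}$$

Here $c_1$ is real, $c_2\ge0$, and the $\lambda_j$ are distinct nonzero real numbers of either sign. The exponents satisfy $\alpha_j\ge\alpha$ and $\sum_j\alpha_j/\lambda_j^2<\infty$. These laws are extended generalized gamma convolutions [18].

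A quadratic functional of a zero-mean Gaussian process can be diagonalized into a constant plus a weighted sum of centred squares of independent normal variables. It therefore belongs to $\mathcal G_{1/2}$. This covers heat, work and entropy production in zero-mean linear Langevin systems of any dimension, including those with time-dependent coefficients.

For a given $Q$, we take the saddle point $\lambda^*$ in the real interval where $G$ is finite, and define $\sigma>0$ by

$$(\ln G)'(\lambda^*)=-Q,\qquad \sigma^2=(\ln G)''(\lambda^*).\tag{4}$$

This is the modified saddle point of [2, 5], with the exact $G$ in place of its long-time form. We consider the values of $Q$ for which it exists.

Each singularity is described by its inverse distance from $\lambda^*$, in units of the width $1/\sigma$ of the saddle:

$$a_j=\frac{1}{\sigma(\lambda^*-\lambda_j)},\qquad \nu=\sum_j\alpha_ja_j^2\,\delta_{a_j}+\frac{c_2}{\sigma^2}\,\delta_0 .\tag{5}$$

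By (4), $\nu$ is a probability measure. We order the atoms so that $|a_1|\ge|a_2|\ge\cdots$. Since $\alpha_1a_1^2\le1$, they all lie in $[-\sqrt2,\sqrt2]$.

For a finite positive measure $\mu$ with bounded support, put

$$K_\mu(z)=\int k_a(z)\,d\mu(a),\qquad k_a(z)=\frac{-\ln(1-az)-az}{a^2},\qquad k_0(z)=\frac{z^2}{2},\tag{6}$$

$$F(\mu)=\lim_{t\downarrow0}\frac1{2\pi}\int_{-\infty}^{\infty}dy\;e^{K_\mu(iy)-ty^2/2}.\tag{7}$$

The function $K_\mu$ generates the cumulants of a zero-mean variable, and $F(\mu)$ is the PDF of that variable at zero. The regulator $t$ can be dropped when $e^{K_\mu(iy)}$ is integrable.

From (3)–(5) we have $K_\nu(z)=\ln G(\lambda^*-z/\sigma)-\ln G(\lambda^*)-zQ/\sigma$. Moving the contour in (2) to $\lambda^*$ then gives the exact relation

$$P(Q)=\frac{G(\lambda^*)e^{\lambda^*Q}}{\sigma}\,F(\nu).\tag{8}$$

The Gaussian approximation replaces $F(\nu)$ by $(2\pi)^{-1/2}$. For a single square-root singularity, this is too large by the factor $\sqrt{e/2}$ at every $Q$. The usual correction series is then Stirling's series, which diverges.

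### 2.2. The $m$-point formula

The moments of $\nu$ can be found without locating any singularity. Expanding (6) in powers of $z$ gives

$$M_k=\int a^k\,d\nu=\frac{(-1)^k\,(\ln G)^{(k+2)}(\lambda^*)}{(k+1)!\,\sigma^{k+2}}.\tag{9}$$

Let $\nu_m=\sum_{k=1}^m\omega_k\delta_{b_k}$ be the $m$-point Gauss quadrature of $\nu$ [19]. It is determined by $M_0,\dots,M_{2m-1}$ and reproduces these moments. Its weights are positive. Its nodes are the zeros of the orthogonal polynomial of degree $m$, and they lie in the convex hull of the support of $\nu$. We define

$$P_m(Q)=\frac{G(\lambda^*)e^{\lambda^*Q}}{\sigma}\,F(\nu_m).\tag{10}$$

This uses the derivatives of $\ln G$ at $\lambda^*$ up to order $2m+1$. The factor $F(\nu_m)$ is the PDF at the mean of a sum of $m$ independent gamma variables, with scales $b_k$ and exponents $s_k=\omega_k/b_k^2$. A node at zero stands for a Gaussian variable.

If $\nu$ has at most $m$ atoms, we put $\nu_m=\nu$, and (10) is exact. We assume from now on that $\nu$ has more than $m$ atoms.

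The case $m=2$ has a closed form. The nodes solve

$$(M_2-M_1^2)\,b^2-(M_3-M_1M_2)\,b+M_1M_3-M_2^2=0,$$

and $\omega_1=1-\omega_2=(M_1-b_2)/(b_1-b_2)$. Put $s=s_1+s_2$ and $x=s_1b_1+s_2b_2$. The function $F$ is unchanged if all nodes change sign, so for $x\neq0$ we may take $x>0$ and $b_1>0$. The convolution of two gamma densities gives

$$F(\nu_2)=\frac{x^{s-1}e^{-x/b_1}}{b_1^{s_1}|b_2|^{s_2}}\times\begin{cases}{}_1F_1(s_2;s;\,x/b_1-x/b_2)/\Gamma(s),&b_2>0,\\[2pt] U(s_2,s,\,x/b_1-x/b_2)/\Gamma(s_1),&b_2<0,\end{cases}\tag{11}$$

where ${}_1F_1$ and $U$ are the confluent hypergeometric functions. The cases $x=0$ and $b_2=0$ are limits of (11). At $b_2=0$ the integrand of (7) is a power times a Gaussian, which is the type of integral found in [5].

### 2.3. Error bounds

The base of the convergence is

$$q=q(\alpha)=\max_{\chi\ge1}\left(1-\frac1\chi\right)\chi^{-\alpha}=\frac{\alpha^\alpha}{(1+\alpha)^{1+\alpha}}.\tag{12}$$

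For square-root singularities, $q=2/(3\sqrt3)\approx0.385$.

**Theorem 1.** *There is a constant $C$, depending only on $\alpha$, such that for every $G\in\mathcal G_\alpha$, every $Q$ and every $m\ge20$,*

$$\left|\frac{P_m(Q)}{P(Q)}-1\right|\le C\,m^2q^m.\tag{13}$$

No small parameter is assumed here. When one is present, the same formula takes advantage of it.

**Theorem 2.** *Let $\delta=|a_2|$. There is an absolute constant $C_0\ge300$ such that, for $m\ge2$ and $\delta\le1/300$,*

$$\left|\frac{P_m(Q)}{P(Q)}-1\right|\le(C_0\,m\,\delta)^{2m-2}.\tag{14}$$

The bound (14) involves only the *second* nearest singularity. The nearest one may be at any distance from the saddle point, so no scaling regimes need to be distinguished.

**Theorem 3.** *Let $m\ge7$. Consider any rule that estimates $P(Q)$ from $Q$, $\lambda^*$ and $(\ln G)^{(k)}(\lambda^*)$ for $0\le k\le2m+1$. For some $G\in\mathcal G_\alpha$ and some $Q$, its relative error is at least $c\,q^m$, where $c>0$ depends only on $\alpha$.*

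Thus (10) is optimal on $\mathcal G_\alpha$ up to a factor of order $m^2$.

The reason for (13) is a balance between two effects. Gauss quadrature is inaccurate on the contour only where many singularities are felt, and each of those singularities also suppresses the integrand. The two factors in (12) express these effects. Lemma A2 makes the balance precise.

## 3. Equilibration process of a Brownian particle

We use the model of [5, 20]. A particle of unit mass obeys

$$\dot v=-\gamma v+\xi,\qquad\langle\xi(t)\xi(t')\rangle=2D\,\delta(t-t').\tag{15}$$

Its initial velocity is Gaussian with zero mean and variance $D/(\beta\gamma)$. Thus $\beta>0$ is the bath temperature divided by the initial temperature. The dissipated and injected heats are

$$Q_d=\gamma\int_0^\tau v^2\,dt,\qquad Q_i=Q_d+\tfrac12\left[v(\tau)^2-v(0)^2\right].\tag{16}$$

For $x=d,i$ we use the dimensionless quantities $\tilde\tau=\gamma\tau$ and $\tilde\varepsilon_x=Q_x/(D\tau)$. The variable $\tilde\lambda=2D\lambda/\gamma$ is conjugate to $\tilde\tau\tilde\varepsilon_x/2$. Relative errors are unaffected by this rescaling. With $\eta=\sqrt{1+2\tilde\lambda}$, the generating functions are [5, 20]

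$$G_x=e^{\tilde\tau/2}f_x^{-1/2},\qquad f_x=\cosh\eta\tilde\tau+B_x\,\frac{\sinh\eta\tilde\tau}{\eta},\tag{17}$$

$$B_d=1+\frac{\tilde\lambda}{\beta},\qquad B_i=1+\tilde\lambda-\frac{\tilde\lambda^2}{2\beta}.\tag{18}$$

Both heats are bounded quadratic forms of the path in $L^2([0,\tau],\,dt+\delta_0+\delta_\tau)$, where the path has a trace-class covariance. Diagonalization gives

$$G_x=\prod_j\left(1-\tilde\lambda/\tilde\lambda_j\right)^{-\alpha_j},\qquad\sum_j\alpha_j/|\tilde\lambda_j|<\infty.\tag{19}$$

The $\tilde\lambda_j$ are the zeros of $f_x$, and $2\alpha_j$ are their orders. Hence $G_d$ and $G_i$ belong to $\mathcal G_{1/2}$ for all $\beta$ and $\tau$.

The LDFs are known [20]. They have transitions to linear branches at $\tilde\varepsilon_i=(1+2\sqrt\beta)^{-1}$ for all $\beta$, at $\tilde\varepsilon_i=(1-2\sqrt\beta)^{-1}$ for $\beta<1/4$, and at $\tilde\varepsilon_d=(1-2\beta)^{-1}$ for $\beta<1/2$. At the thresholds $\beta=1/4$ and $\beta=1/2$, an isolated branch point merges with the dense set of branch points below $\tilde\lambda=-1/2$.

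## 4. Singularities of the generating functions

To apply Theorem 2, we need to bound the second largest $|a_j|$. This section locates the zeros of $f_x$ at finite $\tau$.

### 4.1. Zeros below $\tilde\lambda=-1/2$

At $\tilde\lambda=-\frac12(1+n^2\pi^2/\tilde\tau^2)$ with $n\ge1$, we have $f_x=(-1)^n$ for every $\beta$. So for each $n\ge2$ there is a zero $\tilde\lambda_{(n)}$ between the points labelled $n-1$ and $n$. Put

$$\kappa=\tilde\tau^2(1+2\tilde\lambda^*),\qquad\bar\kappa=\max(\kappa,1).$$

The saddle point lies to the right of all negative zeros, so

$$0<\tilde\lambda^*-\tilde\lambda_{(n)}<\frac{\bar\kappa+n^2\pi^2}{2\tilde\tau^2}.$$

There are at least $\sqrt{\bar\kappa}$ integers $n$ in $[2,3\sqrt{\bar\kappa}]$, and for each of them $\bar\kappa+n^2\pi^2\le90\bar\kappa$. Keeping only these zeros gives

$$S\equiv\sum_{\tilde\lambda_j<0}\frac{2\alpha_j}{\tilde\lambda^*-\tilde\lambda_j}\ge\frac{\tilde\tau^2}{45\sqrt{\bar\kappa}},\qquad\sigma^2=\sum_j\frac{\alpha_j}{(\tilde\lambda^*-\tilde\lambda_j)^2}\ge\frac{\tilde\tau^4}{4050\,\bar\kappa^{3/2}}.\tag{20}$$

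If $\kappa\ge1$, the second inequality shows that, for any $L>0$,

$$|\tilde\lambda^*-\tilde\lambda_j|\ge\frac{\kappa}{2L\tilde\tau^2}\quad\Longrightarrow\quad a_j^2\le\frac{16200\,L^2}{\sqrt\kappa}.\tag{21}$$

Every zero with $\tilde\lambda_j\le-1/2$ satisfies the hypothesis of (21) with $L=1$.

For $\tilde\lambda\ge-1/2$, the zeros of $f_x$ are those of $\eta\coth\eta\tilde\tau+B_x$. The expansion

$$\eta\coth\eta\tilde\tau=\frac1{\tilde\tau}+\sum_{n\ge1}\frac{2\tilde\tau\eta^2}{\tilde\tau^2\eta^2+n^2\pi^2}$$

shows that the first term is increasing and concave in $\tilde\lambda$.

### 4.2. Dissipated power

Since $B_d$ is increasing, there is at most one zero with $\tilde\lambda\ge-1/2$. All zeros are negative because $Q_d\ge0$. The saddle-point equation is

$$\tilde\tau\tilde\varepsilon_d=S,\tag{22}$$

and it has exactly one solution for each $\tilde\varepsilon_d>0$.

### 4.3. Injected power

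The function $\eta\coth\eta\tilde\tau+B_i$ is concave, is positive at $\tilde\lambda=0$, and tends to $-\infty$ as $\tilde\lambda\to\infty$. It therefore has exactly one positive zero $\tilde\lambda^+$, which is simple, and at most one zero in $[-1/2,0)$.

For $0\le\tilde\lambda\le2\sqrt\beta$ we have $\eta\coth\eta\tilde\tau>1$ and $B_i\ge-1$. Hence $\tilde\lambda^+>2\sqrt\beta$. The saddle-point equation is

$$\tilde\tau\tilde\varepsilon_i=S-\frac1{\tilde\lambda^+-\tilde\lambda^*},\tag{23}$$

and it has exactly one solution for each real $\tilde\varepsilon_i$.

## 5. Finite-time corrections

The small parameters for the two heats are

$$\rho_d=\frac{\tilde\varepsilon_d}{\tilde\tau},\qquad\rho_i=\left(1+\frac1\beta\right)\frac{1+\max(\tilde\varepsilon_i,0)}{\tilde\tau}.\tag{24}$$

**Theorem 4.** *There are absolute constants $C_1$ and $\rho_0>0$ such that the following hold for $x=d,i$.*

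*(a) For all $\tau>0$, all $\beta>0$, all powers in the range of $Q_x$, and all $m\ge20$,*

$$|P_m/P-1|\le C_1m^2\left(\frac{2}{3\sqrt3}\right)^m.$$

*(b) If $\rho_x\le\rho_0$ and $m\ge2$, then*

$$|P_m/P-1|\le(C_1m^2\rho_x)^{m-1}.$$

Part (a) is Theorem 1 with $\alpha=1/2$. Part (b) follows from Theorem 2 once we show that

$$\delta^2\le4\times10^6\,\rho_x\qquad\text{whenever }\rho_x<1/45.\tag{25}$$

### 5.1. Dissipated power

Equations (20) and (22) give $\bar\kappa^{-1/2}\le45\rho_d<1$, so $\kappa=\bar\kappa>1$. All zeros but at most one lie below $-1/2$. Equation (21) with $L=1$ then yields $\delta^2\le16200\cdot45\,\rho_d$, which proves (25).

### 5.2. Injected power

If $\tilde\lambda^*\ge0$, then $\kappa\ge\tilde\tau^2$. If $\tilde\lambda^*<0$, then (23) gives $S\le\tilde\tau\tilde\varepsilon_i+1/(2\sqrt\beta)$. We also have $1/(2\sqrt\beta\,\tilde\tau)\le\rho_i/4<1$. Using (20) in the second case, we find in both cases

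$$\bar\kappa^{-1/2}\le\frac{45\,[1+\max(\tilde\varepsilon_i,0)]}{\tilde\tau}\le45\rho_i<1.\tag{26}$$

Again $\kappa=\bar\kappa>1$.

If there are two zeros above $-1/2$, one is negative and the other is $\tilde\lambda^+$. The one farther from $\tilde\lambda^*$ is then at a distance of at least $\tilde\lambda^+/2$. Moreover,

$$\frac{\kappa}{2\tilde\tau^2}=\tilde\lambda^*+\frac12\le\tilde\lambda^+\left(1+\frac1{4\sqrt\beta}\right).$$

So all zeros but at most one satisfy the hypothesis of (21) with $L=2+1/(2\sqrt\beta)$. Since $L^2\le5(1+1/\beta)$, equations (21) and (26) give $\delta^2\le16200\cdot5\cdot45\,\rho_i$. This proves (25) and completes the proof of Theorem 4.

### 5.3. Comparison with the leading correction

For each fixed $m\ge2$, part (b) gives

$$\tau^{-1}\ln P=\tau^{-1}\ln P_m+O(\tau^{-m}).\tag{27}$$

For the dissipated power, (27) is uniform over bounded $\tilde\varepsilon_d$ and over *all* $\beta>0$. For the injected power, it is uniform when $\tilde\varepsilon_i$ is bounded above and $\beta$ is bounded away from zero, which includes the entire negative tail. In particular, it holds through every transition of the LDFs and at the thresholds $\beta=1/2$ and $\beta=1/4$.

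The corresponding error in [5] is $o(\tau^{-1})$, and the two thresholds are not treated there. The closed form (11) already gives $O(\tau^{-2})$, and each additional node gains one order.

Part (a) also covers short times and powers of order $\tilde\tau$ or larger, where the long-time formulas cease to apply. As an example, take the dissipated power with $\beta>1/2$ at fixed $\tau$. The formula of [5] decays as $e^{-\tilde\tau\tilde\varepsilon_d/4}$ times a power of $\tilde\varepsilon_d$. However, $B_d>0$ for $\tilde\lambda\ge-1/2$, so $G_d$ is finite at some $\tilde\lambda<-1/2$. By Markov's inequality, the true tail probability has a strictly larger decay rate. The relative error of the long-time formula is therefore unbounded as $\tilde\varepsilon_d\to\infty$, while that of $P_m$ obeys the same bound everywhere.

## 6. Summary

We have turned the saddle-point integral near power-law singularities into a convergent method. Its input is $2m+1$ derivatives of $\ln G$ at a single point, and the singularities do not have to be located. Its relative error is $O(m^2q^m)$ uniformly on $\mathcal G_\alpha$, and the base $q=\alpha^\alpha/(1+\alpha)^{1+\alpha}$ is optimal on that class. For the equilibration process, one formula gives the finite-time corrections to any prescribed order, across the transitions and the thresholds.

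The results have three limitations. First, they require the product form (3). They do not apply to an arbitrary analytic $H$ in (2), to exponents below $1/2$, or to the essential singularities produced by a nonzero mean. Second, we have not optimized the constants, which are large. The theorems establish rates of convergence, not the size of the error at small $m$, and we have made no numerical tests. Third, if the exponents are restricted to multiples of $1/2$, the best base attainable by any method lies between $1/4$ and $2/(3\sqrt3)$ (see A.5). We have not determined it.

## Appendix A. Error of the $m$-point saddle-point integral

Throughout, $m\ge2$ and $\nu$ has more than $m$ atoms. We write

$$K=K_\nu,\qquad K_m=K_{\nu_m},\qquad\psi(y)=e^{K(iy)},\qquad\psi_m(y)=e^{K_m(iy)}.$$

For any measure $\mu$ as in (6), let

$$\ell_\mu(y)=-\mathrm{Re}\,K_\mu(iy)=\frac12\int\frac{\ln(1+a^2y^2)}{a^2}\,d\mu,\qquad y\,\ell_\mu'(y)=\int\frac{y^2}{1+a^2y^2}\,d\mu.\tag{A.1}$$

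For $y>0$, the quantity $y\ell_\mu'(y)$ is increasing and is at most $2\ell_\mu(y)$. The measure $\nu$ has three nonzero atoms or an atom at zero. Hence $\psi$ is integrable and the corresponding PDF is continuous.

### A.1. Reduction to an absolute error

By (8) and (10), $P_m/P=F(\nu_m)/F(\nu)$. The following lemma shows that it suffices to bound $|F(\nu)-F(\nu_m)|$. For sums of exponential variables, the sharp version of the lemma is due to Tang [21].

**Lemma A1.** $F(\nu)\ge2^{-11}$.

*Proof.* Let $X$ have cumulant function $K$. Then $\langle X\rangle=0$, $\langle X^2\rangle=1$ and $\langle X^4\rangle=3+6M_2\le15$. Hölder's inequality gives $\langle|X|\rangle\ge15^{-1/2}>1/4$. Therefore $\langle\max(-X,0)\rangle\ge1/8$, and the same holds for $-X$.

The variable $X$ is a limit of shifted sums of independent Gaussian and scaled gamma variables, so it is self-decomposable. Every self-decomposable law is unimodal [22]. After a reflection, we may assume that a mode is nonnegative. The PDF is then at most $F(\nu)$ on the negative axis. Splitting the expectation at $X=-16$ gives

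$$\tfrac18\le128\,F(\nu)+\tfrac1{16}.\qquad\square$$

We also need an identity for the quadrature error. For non-real $z$ and $w=1/z$, equation (6) gives $K_\mu'(z)=\int d\mu(a)/(w-a)$. Let $p$ be a polynomial of degree at most $m$ with $p(w)=1$. Then $[1-p(a)^2]/(w-a)$ is a polynomial in $a$ of degree at most $2m-1$, which the quadrature integrates exactly. Hence

$$K'(z)-K_m'(z)=\int\frac{p(a)^2}{w-a}\,d(\nu-\nu_m)(a).\tag{A.2}$$

### A.2. Quadrature error against decay of the integrand

For $y>0$ and $w=1/(iy)$, define the Christoffel function

$$\Lambda_n(y;\mu)=\min\left\{\int|p|^2\,d\mu:\ \deg p\le n-1,\ p(w)=1\right\}.$$

Suppose that $\mu$ has at least $n$ atoms, and let $\pi_k$ be its monic orthogonal polynomials. Then [19]

$$\frac1{\Lambda_n}=\sum_{k=0}^{n-1}\frac{|\pi_k(w)|^2}{\|\pi_k\|^2}.\tag{A.3}$$

The zeros of $\pi_k$ are real, so $\Lambda_n$ is positive, continuous and nondecreasing in $y$.

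The next lemma bounds $\Lambda_n$ by a determinant, in the spirit of Kaporin's estimate for conjugate gradients [23].

**Lemma A2.** *Let $\mu$ be obtained from $\nu$ by deleting finitely many atoms, and suppose that it has at least $n$ atoms. For every $\theta>0$,*

$$\Lambda_n(y;\mu)\le\mu(\mathbb R)\,q(\theta\alpha)^{n-1}\,e^{\theta\ell_\mu(y)}.\tag{A.4}$$

*Proof.* For $1\le k\le n$, put $\chi_k=\mathrm{Im}[\pi_k(w)/\pi_{k-1}(w)]/\mathrm{Im}\,w$. The Christoffel–Darboux formula [19] and (A.3) give

$$\frac1{\Lambda_k}=\chi_k\,\frac{|\pi_{k-1}(w)|^2}{\|\pi_{k-1}\|^2}=\chi_k\left(\frac1{\Lambda_k}-\frac1{\Lambda_{k-1}}\right),$$

with $1/\Lambda_0=0$. Thus $\chi_1=1$, $\chi_k>1$ for $k\ge2$, and

$$\Lambda_n=\mu(\mathbb R)\prod_{k=2}^n\left(1-\frac1{\chi_k}\right).\tag{A.5}$$

On the other hand, $\chi_k\le y\,|\pi_k(w)/\pi_{k-1}(w)|$. Multiplying these inequalities gives

$$\prod_{k=1}^n\chi_k\le y^n|\pi_n(w)|=\prod_{b:\ \pi_n(b)=0}(1+b^2y^2)^{1/2}.$$

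Multiplication by $a$ is a compact self-adjoint operator on $L^2(\mu)$. Its eigenvalues are the atoms of $\mu$, each counted once. The zeros of $\pi_n$ are the eigenvalues of its compression to polynomials of degree less than $n$. A compression cannot increase the $k$th largest singular value, for any $k$. Therefore, with $j$ running over the nonzero atoms of $\mu$,

$$\prod_{k=1}^n\chi_k\le\prod_j(1+a_j^2y^2)^{1/2}\le e^{\ell_\mu(y)/\alpha}.\tag{A.6}$$

The last step uses $\alpha_j\ge\alpha$. By (12), $1-1/\chi_k\le q(\theta\alpha)\,\chi_k^{\theta\alpha}$. Inserting this into (A.5) and using (A.6) proves (A.4). $\square$

### A.3. Integration along the vertical contour

**Lemma A3.** *For $m\ge20$ and $\delta=|a_2|$,*

$$|F(\nu)-F(\nu_m)|\le15E,\qquad E=4^6e\,m\,q^{m-7}/\delta.$$

*Proof.* Put $\Delta(y)=y^2\Lambda_m(y;\nu)$. This function increases continuously from $0$ to $\infty$.

*Step 1: error of the exponent.* Use the minimizing polynomial of $\Lambda_m$ in (A.2). For real $a$, $|p(a)|^2$ is a polynomial of degree at most $2m-2$, so it has the same integral under $\nu$ and $\nu_m$. Also $|w-a|\ge1/y$. Hence $|K'(iy)-K_m'(iy)|\le2y\Lambda_m(y;\nu)$. Since $\Lambda_m$ is nondecreasing, we obtain

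$$y\,|K'(iy)-K_m'(iy)|\le2\Delta(y),\qquad|K(iy)-K_m(iy)|\le\Delta(y).\tag{A.7}$$

*Step 2: the product $|\psi|\Delta$.* Let $\mu$ be $\nu$ with the atoms $a_1,\dots,a_6$ deleted. For $a$ in the support of $\mu$ and $j\le6$, we have $|a-a_j|\le2|a_j|\le2|w-a_j|$. Trial polynomials containing the factor $\prod_{j\le6}(a-a_j)/(w-a_j)$ therefore give

$$\Lambda_m(y;\nu)\le4^6\Lambda_{m-6}(y;\mu).$$

We apply Lemma A2 with $\theta=1-1/m$. From $d\ln q/d\alpha=-\ln(1+1/\alpha)$ we get $\ln[q(\theta\alpha)/q]\le1/(m-1)$, and so $q(\theta\alpha)^{m-7}\le e\,q^{m-7}$.

Each deleted atom has exponent at least $1/2$. Together with (A.1), this gives

$$|\psi(y)|\le\frac{e^{-\ell_\mu(y)}}{\delta y\,(1+a_6^2y^2)},\qquad y\,\mu(\mathbb R)\le(1+a_6^2y^2)\,\ell_\mu'(y).$$

Combining these bounds, we find

$$|\psi(y)|\,\Delta(y)\le\frac Em\,\ell_\mu'(y)\,e^{-\ell_\mu(y)/m}.$$

The right side is a total derivative. Using also $y\ell_\mu'\le2\ell_\mu$, we obtain

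$$\int_0^\infty|\psi|\,\Delta\,dy\le E,\qquad\sup_{y>0}\,y\,|\psi|\,\Delta\le E.\tag{A.8}$$

*Step 3: the decay rate at the crossover.* Define $y_0$ by $\Delta(y_0)=1/8$. We claim that $y_0\ell_\nu'(y_0)\ge3/2$.

Suppose instead that $y\ell_\nu'(y)<3/2$ at $y=y_0$. Each atom with $|a_j|y>1/2$ contributes more than $1/10$ to $y\ell_\nu'(y)$. The number $n$ of such atoms is thus at most $14$. By (A.1), the remaining atoms have total mass at most $15/(8y^2)$. Take

$$p(a)=\left(\frac aw\right)^{m-1-n}\prod_{j\le n}\frac{a-a_j}{w-a_j}.$$

On the remaining atoms, $|a/w|\le1/2$ and

$$|a-a_j|^2\le\left(|a_j|+\tfrac12|w|\right)^2\le\tfrac54\,|w-a_j|^2.$$

It follows that $\Delta(y_0)\le\frac{15}8\,5^n4^{1-m}\le\frac{15}8\,5^{14}4^{-19}<\frac18$. This contradiction proves the claim.

*Step 4: integration.* For $y\le y_0$, (A.7) gives $|\psi-\psi_m|\le2|\psi|\Delta$. For $y\ge y_0$, we have $|\psi|\le8|\psi|\Delta$. By (A.8),

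$$\int_0^{y_0}|\psi-\psi_m|\,dy+\int_{y_0}^\infty|\psi|\,dy\le8E.$$

Step 3 and (A.7) give $y_0\ell_{\nu_m}'(y_0)\ge5/4$. Since $y\ell'_{\nu_m}$ is increasing, $|\psi_m(y)|\le|\psi_m(y_0)|\,(y_0/y)^{5/4}$ for $y\ge y_0$. Hence

$$\int_{y_0}^\infty|\psi_m|\,dy\le4e^{1/8}\,y_0|\psi(y_0)|\le32e^{1/8}E\le37E.$$

Negative $y$ gives the complex conjugate, so $|F(\nu)-F(\nu_m)|\le45E/\pi\le15E$. $\square$

### A.4. Integration along a bent contour

Lemma A3 is weak when $\delta$ is small, that is, when at most one singularity is close. In that case we bend the contour towards the nearest singularity.

**Lemma A4.** *Let $\mu$ be a probability measure on $[-\delta,\sqrt2]$, with $0<\delta\le1/300$. Then the limit (7) exists, and*

$$\left|e^{K_\mu(re^{i\pi/3})}\right|\le e^{(1-r)/72}\qquad(0\le r\le1/\delta),\tag{A.9}$$

$$\left|F(\mu)-\frac1\pi\,\mathrm{Im}\int_0^{e^{i\pi/3}/\delta}e^{K_\mu(z)}\,dz\right|\le\frac{e^{-1/(72\delta)}}{\delta}.\tag{A.10}$$

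*Proof.* With $u=ar$, we have

$$\mathrm{Re}\,k_a(re^{i\pi/3})=-\frac{u+\ln(1-u+u^2)}{2a^2}=-\frac1{2a^2}\int_0^u\frac{t(1+t)}{1-t+t^2}\,dt.$$

For $t\ge0$, the integrand is at least $\min(t,1)$. For $-1\le u<0$, the integral is at least $\frac13\int_0^{|u|}t(1-t)\,dt\ge u^2/18$. For $u<-1$, the logarithm is positive. These three facts give

$$\mathrm{Re}\,k_a(re^{i\pi/3})\le\begin{cases}-\frac14\min(r^2,\,r/\sqrt2),&0\le a\le\sqrt2,\\ -r^2/36,&-1/r\le a<0,\\ r\delta/(2a^2),&-\delta\le a<-1/r.\end{cases}\tag{A.11}$$

Let $N(r)=\int_{a<-1/r}a^{-2}\,d\mu$, and let $R=\sup\{r:N(r)\le8\}$. Then $1/\delta\le R\le\infty$. The set $\{a<-1/r\}$ has mass at most $\delta^2N(r)$. So for $1\le r\le R$,

$$\mathrm{Re}\,K_\mu(re^{i\pi/3})\le-\frac r{36}\,(1-8\delta^2)+4\delta r\le-\frac r{72}.\tag{A.12}$$

For $r\le1$, the real part is nonpositive by (A.11). This proves (A.9).

Our contour follows the ray $\arg z=\pi/3$ up to $r=R$. If $R$ is finite, it then continues vertically along $z=R/2+iy$, with $y\ge\sqrt3R/2$. In that case $\int_{a\le-1/R}a^{-2}\,d\mu\ge8$. For $a\le-1/R$, we have $(1-aR/2)^2\le3a^2y^2$ on the vertical part. Therefore

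$$-y\,\frac{\partial}{\partial y}\mathrm{Re}\,K_\mu\left(\frac R2+iy\right)=\int\frac{y^2\,d\mu}{(1-aR/2)^2+a^2y^2}\ge\frac14\int_{a\le-1/R}\frac{d\mu}{a^2}\ge2.$$

The vertical part thus contributes at most $Re^{-R/72}\le\delta^{-1}e^{-1/(72\delta)}$ to $\int|e^{K_\mu}|\,|dz|$. By (A.12), the part of the ray beyond $r=1/\delta$ contributes at most $72\,e^{-1/(72\delta)}$.

It remains to justify the deformation. The contour lies in the sector $\pi/3\le\arg z\le\pi/2$. From $k_a(z)/z^2=\int_0^1t\,dt/(1-atz)$ and dominated convergence, we have in this sector

$$K_\mu(z)=\tfrac12\,\mu(\{0\})\,z^2+o(|z|^2)\qquad(|z|\to\infty).$$

The regulator in (7) is $e^{tz^2/2}$, and its modulus in the sector is at most $e^{-t|z|^2/4}$. For $t>0$, Cauchy's theorem therefore moves the positive imaginary axis onto our contour. There the limit $t\downarrow0$ follows by dominated convergence.

By conjugation symmetry, $F(\mu)$ is $\pi^{-1}$ times the imaginary part of the resulting integral. The two bounds on its remote parts give (A.10). $\square$

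*Proof of Theorem 2.* After a reflection, we may assume $a_1>0$. Both $\nu$ and $\nu_m$ are then probability measures on $[-\delta,\sqrt2]$, so Lemma A4 applies to both.

In (A.2), take $p=\pi_m/\pi_m(w)$, where $\pi_m$ is the monic orthogonal polynomial of $\nu$. This polynomial vanishes on the nodes of $\nu_m$. Since $|\pi_m(w)|\ge|\mathrm{Im}\,w|^m$,

$$|K'(z)-K_m'(z)|\le\frac{\|\pi_m\|^2}{|\mathrm{Im}\,w|^{2m+1}}.$$

Among monic polynomials of degree $m$, $\pi_m$ has the least norm. Hence

$$\|\pi_m\|^2\le\int(a-a_1)^2\,a^{2m-2}\,d\nu\le8\,\delta^{2m-2}.$$

On the ray, $|\mathrm{Im}\,w|=\sqrt3/(2r)$, and so

$$|K-K_m|\le8\,\delta^{2m-2}\left(\frac2{\sqrt3}\right)^{2m+1}\frac{r^{2m+2}}{2m+2}.$$

We multiply by the bound (A.9) and integrate over $r$, using $|e^K-e^{K_m}|\le|K-K_m|\max(|e^K|,|e^{K_m}|)$. The result is at most $C^m(2m+1)!\,\delta^{2m-2}$, with an absolute constant $C$.

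The two remainders (A.10) obey a bound of the same form, because $e^{-1/(72\delta)}\le(2m-1)!\,(72\delta)^{2m-1}$. Lemma A1 now gives (14) for a sufficiently large absolute constant $C_0$. $\square$

*Proof of Theorem 1.* If $\delta\le q/(C_0m)$, Theorem 2 bounds the relative error by $q^{2m-2}\le q^m$. Otherwise, Lemmas A1 and A3 bound it by

$$2^{11}\cdot15E\le2^{23}\cdot15\,e\,C_0\,q^{-8}\,m^2q^m.\qquad\square$$

### A.5. Optimality of the rate

*Proof of Theorem 3.* We construct two laws that the rule cannot distinguish. Let $n$ be the even number in $\{m+1,m+2\}$. Put $A=\alpha(n+1)$ and $b=\sqrt{2/A}$.

For $k=n$ and $k=n+1$, let $x_1,\dots,x_k$ be the zeros of the Chebyshev polynomial $T_k$. Define

$$X_k=\sum_{j=1}^kb\,x_j\left(Y_j-\frac Ak\right),$$

where the $Y_j$ are independent gamma variables of unit scale and exponent $A/k\ge\alpha$. Both laws belong to $\mathcal G_\alpha$ and have mean zero.

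The cumulant of $X_k$ of order $l\ge2$ is $(l-1)!\,A\,b^l\,k^{-1}\sum_jx_j^l$. Gauss–Chebyshev quadrature with $k$ nodes is exact through degree $2k-1$. The two laws therefore have variance one and the same cumulants through order $2n-1\ge2m+1$. At $Q=0$ both have $\lambda^*=0$, so the rule receives identical data and returns the same estimate.

Put $t=by$, $\chi=(1+\sqrt{1+t^2})/2$ and $\zeta=1-1/\chi\in[0,1)$. The explicit formula for $T_k$ gives

$$\prod_{j=1}^k(1-itx_j)=(it)^k\,2^{1-k}\,T_k\!\left(\frac1{it}\right)=\chi^k\left[1+(-\zeta)^k\right].\tag{A.13}$$

Since $\sum_jx_j=0$, the two characteristic functions are

$$\psi^{(n)}=\chi^{-A}(1+\zeta^n)^{-A/n},\qquad\psi^{(n+1)}=\chi^{-A}(1-\zeta^{n+1})^{-\alpha}.$$

Both are real and positive. Using $A/n\ge1/2$, we find

$$\psi^{(n+1)}-\psi^{(n)}\ge\chi^{-A}\left[1-(1+\zeta^n)^{-1/2}\right]\ge\tfrac14\,\chi^{-\alpha}\left(\zeta\chi^{-\alpha}\right)^n.$$

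By (12), the smooth function $\zeta\chi^{-\alpha}$ attains its maximum $q$ at some $t_0>0$. On $|t-t_0|\le t_0/(2\sqrt n)$, its $n$th power is at least a constant times $q^n$. Also $dy=dt/b$, and $1/b$ is of order $\sqrt n$. The two PDFs at zero therefore differ by at least $c'q^n$, where $c'>0$ depends only on $\alpha$.

Finally, $n\ge8$ implies $b^2\le1/2$. Since $a^{-2}\ln(1+a^2y^2)$ decreases with $a^2$, (A.1) gives $\psi^{(k)}\le(1+y^2/2)^{-1}$. Both PDFs are thus smaller than one. The common estimate has relative error at least $c'q^n/2$ for one of the two laws, and $n\le m+2$. $\square$

The same construction gives the lower bound quoted in section 6. Take $b^2=2/n$ and exponents $1/2$, and let the $x_j$ be the $2n$ roots of $T_{2n}(x)=1$ or of $T_{2n}(x)=-1$, counted with multiplicity. The resulting laws are Gaussian quadratic forms. The two polynomials differ only in their constant terms, so the cumulants agree through order $2n-1$. As in (A.13), the characteristic functions are $\chi^{-n}/(1\mp\zeta^n)$. They differ by at least $2(\zeta/\chi)^n$, and the maximum of $\zeta/\chi$ is $1/4$. Hence, even on this subclass, every rule has a worst-case relative error of at least a constant times $4^{-m}$.
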